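\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Q}{\operatorname Q}
\newcommand{\rHb}{\overline H_b}
\newcommand{\rEH}{\overline{EH}_b}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Exact bounded cohomology and compact surfaces]
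{Exact bounded cohomology of transformation groups of compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact connected surface, orientable or not, and let $\mu$ be a good measure on $S$. We prove that the reduced exact bounded cohomology satisfies
$$
\dim\rEH^d(\Homeo_0(S,\mu))=\infty\qquad\text{for every }d\ge2.
$$
For the Klein bottle this answers a question of Brandenbursky. If $S$ has genus $g\ge1$ and $2\le d\le3g$, no invariant measure is needed:
$$
\dim\rEH^d(\Homeo_0(S))=\dim\rEH^d(\Diff_0(S))=\infty.
$$
The main tool is a construction of exact bounded classes of degree three for groups acting on hyperbolic spaces. It requires no properness of the action.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The known bounded classes of degree greater than two on the identity components of surface transformation groups come mostly from integration against an invariant measure. The method goes back to Gambaudo--Ghys \cite{GG}. It was extended to higher degrees by Brandenbursky--Marcinkowski \cite{BM}, Kimura \cite{Kimura}, Nitsche \cite{Nitsche} and Brandenbursky--Menashe \cite{BMe}. A bounded cocycle on a braid group can always be integrated, but along the trajectories of a homeomorphism its primitive need not be integrable. This is why exactness is a problem for homeomorphism groups.

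In this paper we construct primitives directly, from actions on graphs of curves. They are finite on all homeomorphisms, and in positive genus they do not involve a measure.

Throughout, $S$ is a compact connected surface, possibly nonorientable and possibly with boundary. In the nonorientable case its genus is the number of crosscaps. A \emph{good} measure is a finite nonatomic Borel measure of full support which vanishes on $\partial S$. The subscript $0$ indicates an identity component. If $\omega$ is a smooth positive density and $V\subset\Int S$ is open, then $\Diff_{c,0}(V,\omega)$ consists of the time-one maps of smooth $\omega$-preserving isotopies compactly supported in $V$. Cohomology is that of discrete groups with trivial real coefficients. We write $\rHb^d$ for reduced bounded cohomology and $\rEH^d$ for its exact part.

\emph{Measure-preserving homeomorphisms.}
For closed $S$, Brandenbursky proved in \cite{B1,B2,B3} that $\rHb^d(\Homeo_0(S,\mu))$ and $\rEH^d(\Diff_0(S,\omega))$ are infinite dimensional for all $d\ge2$. For homeomorphisms he obtained exact classes in all degrees when $\chi(S)<0$, and in even degrees for the torus and the Klein bottle. These papers leave exactness open for the sphere, the disc and the projective plane. In degree two, exact classes for the sphere are known from \cite{CGHMSS,JW}. The question closing \cite{B3} asks about odd degrees $d>3$ for the Klein bottle. Our first result settles all these cases.

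\begin{theorem}\label{thm:measure}
Let $\mu$ be a good measure on a compact connected surface $S$. For every $d\ge2$,
$$
\dim\rEH^d(\Homeo_0(S,\mu))\ge2^{\aleph_0}.
$$
If $\mu$ is induced by a smooth positive density $\omega$, the same holds for every group $\Gamma$ with $\Diff_{c,0}(\Int S,\omega)\le\Gamma\le\Homeo_0(S,\mu)$.
\end{theorem}

The second assertion covers the smooth groups and the usual boundary conditions. Thus Theorem~\ref{thm:measure} contains \cite[Theorem~5]{B3}.

\emph{Groups without an invariant measure.}
Bowden--Hensel--Webb \cite{BHW} found infinitely many independent quasimorphisms on $\Diff_0(S)$ and $\Homeo_0(S)$ for closed orientable $S$ of positive genus. The nonorientable cases are due to Kimura--Kuno \cite{KK} and B\"oke \cite{Boke1,Boke2}. We know of no earlier nonvanishing result for the bounded cohomology of these groups above degree two.

\begin{theorem}\label{thm:full}
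Let $S$ have genus $g\ge1$ and let $2\le d\le3g$. Then
$$
\dim\rEH^d(\Homeo_0(S))\ge2^{\aleph_0},\qquad
\dim\rEH^d(\Diff_0(S))\ge2^{\aleph_0}.
$$
More generally, this holds for every group $\Gamma$ with $\Diff_{c,0}(\Int S,\omega)\le\Gamma\le\Homeo_0(S)$, where $\omega$ is any smooth positive density.
\end{theorem}

The sphere has to be excluded, since Monod--Nariman \cite{MN} proved that $H_b^2$ and $H_b^3$ vanish for $\Homeo_0(S^2)$ and $\Diff_0(S^2)$.

\emph{Actions on hyperbolic spaces.}
Let a group $G$ act isometrically on a geodesic Gromov hyperbolic space $X$ with base point $o$. Denote by $\Q_X(G)$ the space of homogeneous quasimorphisms $\varphi$ for which there is a constant $C$ with $|\varphi(g)|\le C\,d(o,go)$ for all $g\in G$.

\begin{theorem}\label{thm:hyperbolic}
Suppose that $\varphi\in\Q_X(G)$ and $g,h\in G$ are such that $\varphi(g)\ne0$, $\varphi(h)=0$ and $h$ is loxodromic. Then there is a bounded linear map $\Xi:\ell^\infty\to\rEH^3(G)$ whose restriction to the subgroup $\langle g,h\rangle$ satisfies
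$$
\bigl\|\Xi(t)|_{\langle g,h\rangle}\bigr\|\ge\tfrac1{18}\|t\|_\infty\qquad(t\in\ell^\infty).
$$
\end{theorem}

The hypothesis can be met whenever $\dim\Q_X(G)\ge2$. In particular, it can be met under the criterion of Bestvina--Fujiwara \cite[Theorem~1]{BF}. Infinite dimensionality of $\rEH^3$ is due to Soma \cite{Soma} for free groups, and to Frigerio--Pozzetti--Sisto \cite{FPS} for acylindrically hyperbolic groups. Their extension theorem does not apply here, because $\Diff_0(S)$ has no WPD action for closed orientable $S$; see \cite{BHW}. Degree-three classes with primitives controlled by an ordinary curve graph appear in \cite{B4}, where they are transferred to smooth area-preserving groups. Combinatorial classes of zero seminorm are built in \cite{FFPS}.

Our primitive reads the increments of $\varphi$ along the three legs of a triangle, at a sparse sequence of scales. For any quadruple of points, all scales but one make summable contributions to its coboundary. We detect the class on a sequence of genus-two cycles. They imitate the surfaces exiting a degenerate end in Soma's argument, and are produced by alternating multitwists as in Thurston's construction \cite{Thurston}.

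We apply Theorem~\ref{thm:hyperbolic} to the graphs of Bowden--Hensel--Webb \cite{BHW}, B\"oke \cite{Boke2} and Jia--Webb \cite{JW}. Surfaces of higher genus are reduced to genus one by passing to covers; a different construction of quasimorphisms attached to subsurfaces is given in \cite{JL}. To raise the degree in Theorem~\ref{thm:measure}, we multiply by powers of a transferred braid class and test on commuting subgroups. This last device is Brandenbursky's \cite{B1,B2,B3}, following Nitsche \cite{Nitsche}.

Section~\ref{sec:prelim} collects notation and standard facts. Sections~\ref{sec:construction} and~\ref{sec:seminorm} prove Theorem~\ref{thm:hyperbolic}. Section~\ref{sec:models} treats the sphere, the torus and the projective plane, and Section~\ref{sec:disc} supplies the braid class. Theorems~\ref{thm:measure} and~\ref{thm:full} are proved in Section~\ref{sec:proofs}.

\section{Preliminaries: densities, bounded cohomology, quasimorphisms and hyperbolic spaces}\label{sec:prelim}

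\emph{Densities.}
A density is a two-form with values in the orientation bundle, and we call forms with these coefficients \emph{twisted}. Moser's argument applies to twisted forms, including its versions with compact support, with parameters and with boundary; see \cite{BMPR}. By the Oxtoby--Ulam theorem \cite{OU}, \cite[Theorem~3.1]{Fathi}, any two good probability measures on $S$ differ by a homeomorphism. We therefore assume from now on that $\mu$ is induced by a smooth positive density $\omega$ of mass one.

\emph{Bounded cohomology.}
We use inhomogeneous cochains. The two-simplices of the bar complex are written $[g|h]$, and
$$
\delta\eta(g,h,k)=\eta(h,k)-\eta(gh,k)+\eta(g,hk)-\eta(g,h).
$$
The space $\rHb^d(K)$ is the quotient of $H_b^d(K)$ by the classes of seminorm zero. Its subspace $\rEH^d(K)$ consists of the classes represented by a bounded cocycle which has a possibly unbounded primitive. Equivalently, this cocycle vanishes on all finite cycles. Hence $\rEH^d(K)$ is a Banach space, and its dimension is at least $2^{\aleph_0}$ as soon as it is infinite.

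The cup product on $\rHb^*(K)$ is graded commutative, and the exact classes form an ideal. For countable groups $K_0,\dots,K_m$ and $A\in H_b^2(K_0\times\dots\times K_m)$, we have
\begin{equation}\label{eq:split}
A=\sum_{j=0}^m\pr_j^*(A|_{K_j});
\end{equation}
see \cite[Corollary~12.0.4]{Monod}.

The next lemma is a variant of the detection of external products by $\ell^1$-cycles \cite{Loh}. In it we use normalized chains and cochains, which give the same bounded cohomology with equivalent seminorms. An \emph{asymptotic $d$-cycle} is a sequence $y=(y_n)$ of finite $d$-chains with $\sup\|y_n\|_1<\infty$ and $\|\partial y_n\|_1\to0$. Fix a nonprincipal ultrafilter and put $\langle[c],y\rangle=\lim c(y_n)$ along it. This pairing is well defined on $\rHb^d(K)$. The termwise shuffle product of asymptotic cycles is an asymptotic cycle on the product group.

\begin{lemma}\label{lem:pairing}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
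\item Every nonzero class in $\rHb^d(K)$ pairs nontrivially with some asymptotic $d$-cycle.
\item Let $\xi_j\in\rHb^{e_j}(K_j)$, and let $y_j$ be an asymptotic $d_j$-cycle of $K_j$, where $\sum e_j=\sum d_j$. Then $\langle\xi_0\times\dots\times\xi_m,\,y_0\times\dots\times y_m\rangle$ equals $\prod_j\langle\xi_j,y_j\rangle$ if $e_j=d_j$ for all $j$, and equals zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|[c]\|>\eps>0$. Suppose that for some $n$ every finite chain satisfies $c(y)\le\eps\|y\|_1+n\|\partial y\|_1$. Applying the Hahn--Banach theorem to the subspace of pairs $(y,\partial y)$, we get $c=c'+\delta e$ with $\|c'\|_\infty\le\eps$ and $\|e\|_\infty\le n$. This is impossible. So for each $n$ there is $y_n$ with $\|y_n\|_1=1$ and $c(y_n)>\eps+n\|\partial y_n\|_1$, which proves (i). Part (ii) holds because the Alexander--Whitney map is a left inverse of the shuffle map on normalized chains.
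\end{proof}

\emph{Quasimorphisms.}
We write $D(\varphi)$ for the defect of a homogeneous quasimorphism $\varphi$. Such a function is invariant under conjugation. If $w$ is a product of $k$ commutators, then
\begin{equation}\label{eq:defect}
|\varphi(w)|\le2kD(\varphi)\le4k\,\|[\delta\varphi]\|.
\end{equation}
Also, $\varphi$ is a homomorphism if and only if it vanishes on the commutator subgroup, if and only if $\|[\delta\varphi]\|=0$. See \cite[Chapter~2]{Calegari}.

\emph{Hyperbolic spaces.}
Let $X$ be geodesic and hyperbolic, with Gromov product $(x|y)_m$. Choose a geodesic from $m$ to $x$ for each pair, and let $[m,x]_s$ be its point at distance $\min\{s,d(m,x)\}$ from $m$. We use the following consequences of thin triangles and tree approximation \cite{GH}. The implied constants depend only on the hyperbolicity constant.
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item Each triple has a \emph{centre} $m(x,y,z)$, at which its three Gromov products are $O(1)$. We choose it symmetrically in $x,y,z$. A point at which the three products are at most $R$ lies within $O(R+1)$ of the centre.
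\item For all choices of geodesics and all $s\ge0$,
$$d([m,x]_s,[m',x']_s)\le2d(m,m')+2d(x,x')+O(1).$$
\item Any four points can be numbered $x_0,\dots,x_3$ so that the following holds, where $m=m(x_0,x_1,x_2)$ and $m'=m(x_1,x_2,x_3)$. The centres of $(x_0,x_1,x_3)$ and $(x_0,x_2,x_3)$ lie within $O(1)$ of $m$ and $m'$, respectively. For $s\le d(m,m')$, both $d([m,x_2]_s,[m,x_3]_s)$ and $d([m',x_0]_s,[m',x_1]_s)$ are $O(1)$.
\item For every $\kappa$ there is $R$ such that a sequence with $d(x_i,x_{i+1})\ge R$ and $(x_{i-1}|x_{i+1})_{x_i}\le\kappa$ satisfies $(x_i|x_k)_{x_j}\le\kappa+O(1)$ for all $i<j<k$.
\end{enumerate}
For an isometry $g$, put $|g|=d(o,go)$ and $\tau(g)=\lim|g^n|/n$. If $\varphi\in\Q_X(G)$, homogeneity gives $|\varphi(g)|\le C\tau(g)$. So $\varphi$ vanishes on every element which is not loxodromic.

\section{Degree-three classes from hyperbolic actions}\label{sec:construction}

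Let $G$ act isometrically on $X$. For $q\in\{2,3\}$, call a function $B:X^q\to\R$ \emph{tame} if it has two properties:
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item the alternating sum $\delta B(x_0,\dots,x_q)=\sum_i(-1)^iB(x_0,\dots,\widehat x_i,\dots,x_q)$ is bounded;
\item for each $R$, the difference $B(gx_1,\dots,gx_q)-B(x_1',\dots,x_q')$ is bounded over all $g\in G$ and all tuples with $d(x_i,x_i')\le R$.
\end{enumerate}
The \emph{associated cochain} is $e(g)=B(o,go)$ if $q=2$, and $e(g,h)=B(o,go,gho)$ if $q=3$. By (T2), $\delta e$ differs by a bounded amount from $\delta B$ evaluated on orbit points. So a tame function defines an exact bounded class of degree $q$.

Fix $\varphi\in\Q_X(G)$, rescaled so that $|\varphi(g)|\le\tau(g)\le|g|$. Constants may now also depend on $D(\varphi)$. Put
$$
u(x)=\inf_{g\in G}\bigl(\varphi(g)+d(go,x)\bigr).
$$
The infimum is at least $-d(o,x)$. Thus $u$ is finite and $1$-Lipschitz, and $u(o)=0$. Substituting $gk$ for the variable $k$ in the infimum defining $u(gx)$ gives
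\begin{equation}\label{eq:u}
|u(gx)-u(x)-\varphi(g)|\le D(\varphi).
\end{equation}
In particular, $u(y)-u(x)$ is a tame function of $(x,y)$, and its class is $[\delta\varphi]$.

\emph{Summing over scales.}
Suppose that we are given numbers $r_n,s_n$ and functions $F_n:\R^2\to[-1,1]$, $n\ge0$, such that
\begin{equation}\label{eq:scales}
\begin{gathered}
1\le r_n\le s_n,\qquad r_{n+1}\ge2s_n,\qquad F_n(x,y)=-F_n(y,x),\\
F_n\text{ is }(2/r_n)\text{-Lipschitz for the supremum norm.}
\end{gathered}
\end{equation}
Define $u_n(m,x)=u([m,x]_{s_n})-u(m)$ and
$$
\begin{aligned}
B_n^m(x,y,z)={}&F_n\bigl(u_n(m,x),u_n(m,y)\bigr)+F_n\bigl(u_n(m,y),u_n(m,z)\bigr)\\
&+F_n\bigl(u_n(m,z),u_n(m,x)\bigr).
\end{aligned}
$$
For fixed $m$ this function is alternating and $\delta B_n^m=0$. Let $B_n(x,y,z)$ be its value when $m=m(x,y,z)$. Then $B_n$ is alternating and $|B_n|\le3$.

\begin{proposition}\label{prop:tame}
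For every $\lambda\in\ell^\infty$, the series $B_\lambda=\sum_n\lambda_nB_n$ converges pointwise to a tame function. Its associated cochain $e_\lambda$ satisfies $\|\delta e_\lambda\|_\infty\le C\|\lambda\|_\infty$, with $C$ independent of $\lambda$.
\end{proposition}

\begin{proof}
We have $|u_n(m,x)|\le d(m,x)$, $F_n(0,0)=0$ and $\sum1/r_n\le2$. Hence the series converges absolutely. By (H2) and \eqref{eq:u},
\begin{equation}\label{eq:un}
u_n(gm,gx)-u_n(m',x')=O\bigl(d(m,m')+d(x,x')+1\bigr),
\end{equation}
uniformly in $n$ and $g$. Together with (H1), this shows that translating the arguments of $B_n$ and moving them by at most $R$ changes $B_n$ by $O((R+1)/r_n)$. Summation gives (T2).

For (T1), take four points. Since $\delta B_n$ is alternating, we may number them as in (H3). Put $\ell=d(m,m')$. By \eqref{eq:un}, up to an error $O(1/r_n)$, the value $\delta B_n(x_0,\dots,x_3)$ is
$$
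\bigl[B_n^{m'}(x_1,x_2,x_3)-B_n^{m'}(x_0,x_2,x_3)\bigr]
+\bigl[B_n^{m}(x_0,x_1,x_3)-B_n^{m}(x_0,x_1,x_2)\bigr].
$$
If $s_n\le\ell$, each bracket is $O(1/r_n)$ by (H3).

If $r_n\ge\ell$, replace $m'$ by $m$. By \eqref{eq:un} this costs $O((\ell+1)/r_n)$, and the expression becomes $\delta B_n^m=0$. The sum of $\ell/r_n$ over these $n$ is at most $2$.

At most one $n$ satisfies $r_n<\ell<s_n$, and for it $|\delta B_n|\le12$. Therefore $\sum_n|\delta B_n(x_0,\dots,x_3)|=O(1)$. All the estimates are linear in $\|\lambda\|_\infty$.
\end{proof}

\section{Genus-two cycles and the seminorm}\label{sec:seminorm}

We now choose the data \eqref{eq:scales} so that the classes $[\delta e_\lambda]$ survive reduction.

\emph{Twisting.}
Call two triples $T=(a,b,c)$ and $T'=(a',b',c')$ in a group \emph{compatible} if
$$
ac'=a'c,\qquad ba'=c'b,\qquad cb'=b'a.
$$
This relation is symmetric. The three equations are the faces of the L-shaped surface of genus two tiled by three squares. Its fundamental cycle is
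\begin{equation}\label{eq:Z}
Z(T,T')=[a|c']-[a'|c]+[b|a']-[c'|b]+[c|b']-[b'|a].
\end{equation}
Note that $Z(T',T)=-Z(T,T')$. The next lemma says that twisting along the two cylinders of one direction has a cost which does not depend on the exponents.

\begin{lemma}\label{lem:twist}
Let $T,T'$ be compatible, let $i,j\ge1$, and put
$$T''=\bigl((ab)^ia',\;c^jb',\;(ba)^ic'\bigr).$$
Then $T,T''$ are compatible, and every two-cochain $\eta$ with bounded coboundary satisfies
$$
|\eta(Z(T,T''))-\eta(Z(T,T'))|\le18\|\delta\eta\|_\infty.
$$
\end{lemma}

\begin{proof}
Put $P=(ab)^i$, $\bar P=(ba)^i$ and $Q=c^j$. Compatibility follows from $a\bar P=Pa$, $bP=\bar Pb$ and $cQ=Qc$.

Let $\eps=\|\delta\eta\|_\infty$, and write $\approx$ for equality up to $3\eps$. For elements $x,t$, put $t'=x^{-1}tx$ and $\theta(x,t)=\eta(x,t')-\eta(t,x)$. Evaluating $\delta\eta$ on $(x,y,y^{-1}t'y)$, $(x,t',y)$ and $(t,x,y)$ gives
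\begin{equation}\label{eq:theta}
\theta(xy,t)\approx\theta(x,t)+\theta(y,t').
\end{equation}
For $t=x^k$ with $k\ge1$, iteration gives $|\theta(t,t)-k\theta(x,t)|\le3k\eps$. As $\theta(t,t)=0$, we get $|\theta(x,x^k)|\le3\eps$.

Suppose that $xy'=yw$. Evaluating $\delta\eta$ on $(x,t',y')$, $(t,x,y')$ and $(t,y,w)$ gives
$$
\eta(x,t'y')-\eta(ty,w)\approx\eta(x,y')-\eta(y,w)+\theta(x,t)+\eta(t,y)-\eta(t',y').
$$
Add these relations for
$$
(x,y',y,w,t)=(a,c',a',c,P),\quad(b,a',c',b,\bar P),\quad(c,b',b',a,Q).
$$
The terms $\eta(t,y)-\eta(t',y')$ cancel. So the difference in the statement is within $9\eps$ of $\theta(a,P)+\theta(b,\bar P)+\theta(c,Q)$. By \eqref{eq:theta}, this sum is within $3\eps$ of $\theta(ab,P)+\theta(c,Q)$, whose absolute value is at most $6\eps$.
\end{proof}

\emph{Positive words.}
Let $\varphi,g,h$ be as in Theorem~\ref{thm:hyperbolic}, with $\varphi$ normalized as before. The \emph{slope} of a loxodromic element $w$ is $\varphi(w)/\tau(w)\in[-1,1]$.

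\begin{lemma}\label{lem:monoid}
After replacing $g$ and $h$ by suitable nonzero powers, the elements $g$ and $gh$ have distinct positive slopes, and
\begin{equation}\label{eq:aligned}
|vw|\ge|v|+|w|-\kappa
\end{equation}
for some constant $\kappa$ and all $v,w$ in the monoid $W$ generated by $g$ and $h$.
\end{lemma}

\begin{proof}
Invert $g$ if necessary so that $\varphi(g)>0$. The attracting and repelling points $g^\pm,h^\pm\in\partial X$ satisfy $g^+\ne g^-$ and $h^+\ne h^-$. Hence, after inverting $h$ if necessary, $h^-\ne g^+$ and $h^+\ne g^-$. The products $(x^{-i}o|y^jo)_o$ are then bounded for $x,y\in\{g,h\}$ and $i,j\ge1$.

By (H4), inequality \eqref{eq:aligned} holds on the monoid generated by $g^N,h^N$ for all large $N$, with $\kappa$ independent of $N$. It implies $|w|-\kappa\le\tau(w)\le|w|$ on this monoid. So the slope of $g^Nh^N$ tends to $\varphi(g)/(\tau(g)+\tau(h))$, whereas the slope of $g^N$ is $\varphi(g)/\tau(g)$. Take $N$ large.
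\end{proof}

Constants may now depend on $\kappa$. The function $\Psi=(\tau,\varphi)$ is homogeneous and invariant under conjugation, and on $W$ it is additive up to $O(1)$. If $w=vw'$ with $v,w'\in W$, then $vo$ lies within $O(1)$ of any geodesic from $o$ to $wo$. Applying the same remark to inverses and using \eqref{eq:u}, we obtain, for $v,w'\in W$,
\begin{equation}\label{eq:ends}
\begin{aligned}
u_n(o,wo)&=\varphi(v)+O(|\tau(v)-s_n|+1)&&\text{if }w=vw',\\
u_n(o,w^{-1}o)&=-\varphi(v)+O(|\tau(v)-s_n|+1)&&\text{if }w=w'v.
\end{aligned}
\end{equation}

\emph{The recursion.}
We define triples $T_n=(a_n,b_n,c_n)$ in $W$, starting from the compatible pair $T_{-1}=(1,1,1)$, $T_0=(g,h,g)$. Let $\alpha_n$ and $\beta_n$ be the slopes of $a_nb_n$ and $c_n$. They are positive and distinct for $n=0$. Assume this for some $n$. For a large number $L_n$, to be specified below, put
$$
M_n=\lceil L_n/\tau(a_nb_n)\rceil,\qquad N_n=\lceil L_n/\tau(c_n)\rceil,
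$$
$$
P_n=(a_nb_n)^{M_n},\qquad\bar P_n=(b_na_n)^{M_n},\qquad Q_n=c_n^{N_n},
$$
$$
T_{n+1}=\bigl(P_n^2a_{n-1},\;Q_n^2b_{n-1},\;\bar P_n^2c_{n-1}\bigr).
$$
By Lemma~\ref{lem:twist}, $T_n$ and $T_{n+1}$ are compatible. Write $O_n(1)$ for a quantity whose bound depends on $T_{n-1}$ and $T_n$, but not on $L_n,L_{n+1},\dots$. Then
\begin{equation}\label{eq:blocks}
\Psi(P_n)=\Psi(\bar P_n)=L_n(1,\alpha_n)+O_n(1),\qquad\Psi(Q_n)=L_n(1,\beta_n)+O_n(1).
\end{equation}
As $L_n\to\infty$, it follows that $\alpha_{n+1}\to(\alpha_n+\beta_n)/2$ and $\beta_{n+1}\to\alpha_n$. So the new slopes are again positive and distinct if $L_n$ is large.

Set
$$
s_n=3L_n,\qquad r_n=\tfrac13L_n\min\{\alpha_n,\beta_n,|\alpha_n-\beta_n|\},
$$
$$
\nu_{n,j}=L_n\bigl((3-j)\alpha_n+j\beta_n\bigr)\qquad(j=0,1,2).
$$
The three numbers $\nu_{n,j}$ are at least $9r_n$, and they differ from one another by at least $3r_n$. Let $\chi_n:\R^2\to[0,1]$ be a $(1/r_n)$-Lipschitz function which equals one on the closed $r_n$-ball about $(\nu_{n,2},-\nu_{n,1})$ and vanishes outside the open $2r_n$-ball. Here we use the supremum norm. Put
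$$
F_n(x,y)=(-1)^n\bigl(\chi_n(x,y)-\chi_n(y,x)\bigr).
$$
This function vanishes if $|x|\le r_n$ or $|y|\le r_n$.

We take $L_n$ so large that the new slopes are positive and distinct, that $r_n\ge1$, that $r_n\ge2s_{n-1}$ if $n\ge1$, and that $r_n$ exceeds the error terms $O(1)$ and $O_n(1)$ in the next proof. Then \eqref{eq:scales} holds. Let $e_n$ be the cochain associated with $B_n$, and put
$$
z_m=(-1)^mZ(T_m,T_{m+1})\qquad(m\ge0).
$$

\begin{lemma}\label{lem:evaluate}
We have $e_n(z_m)=1$ if $n\le m-2$, and $e_n(z_m)=0$ if $n\ge m+1$.
\end{lemma}

\begin{proof}
Let $v,w\in W$. By \eqref{eq:aligned} and (H1), the centre of $(o,vo,vwo)$ lies within $O(1)$ of $vo$. So the two terms of $B_n(o,vo,vwo)$ involving the middle vertex vanish, and \eqref{eq:un} gives
\begin{equation}\label{eq:en}
e_n(v,w)=F_n\bigl(u_n(o,wo)+O(1),\;u_n(o,v^{-1}o)+O(1)\bigr).
\end{equation}
If $n\ge m+1$, then for every simplex of $z_m$ both arguments are $O_n(1)$. Hence $e_n(z_m)=0$.

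Now let $m\ge n+2$, and write $T_{n+1}=(A,B,C)$. Call $P_n,\bar P_n,Q_n$ \emph{blocks}, and call the entries of $T_{n-1}$ and $T_n$ \emph{short}. Up to a short factor, each of $A$ and $C$ consists of two blocks of slope $\alpha_n$, and $B$ consists of two blocks $Q_n$. The recursion gives the following initial and final factors. The number in parentheses counts the copies of $Q_n$ among the first three, respectively the last three, blocks.
$$
\begin{array}{c|ll@{\qquad}c|ll}
&\text{begins}&\text{ends}&&\text{begins}&\text{ends}\\\hline
a_{n+2}&AB\ (1)&ABa_n\ (2)&a_{n+3}&AB\ (1)&Cb_nA\ (0)\\
b_{n+2}&CC\ (0)&CCb_n\ (0)&b_{n+3}&BA\ (2)&Ac_nB\ (2)\\
c_{n+2}&BA\ (2)&BAc_n\ (1)&c_{n+3}&CC\ (0)&Ba_nC\ (1)
\end{array}
$$
For $k\ge0$, each entry of $T_{k+2}$ both begins and ends with the corresponding entry of $T_k$. So the left half of the table applies to all $T_k$ with $k\ge n+2$ and $k-n$ even, and the right half to all those with $k-n$ odd.

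In each case, take the initial or final factor which contains exactly three blocks and extends no further than the third. It contains at most three short words. If $j$ of its blocks are $Q_n$, then by \eqref{eq:blocks} its value under $\Psi$ is $(s_n,\nu_{n,j})+O_n(1)$. Suppose that $v$ ends with count $i$ and $w$ begins with count $j$. By \eqref{eq:ends} and \eqref{eq:en},
$$
e_n(v,w)=F_n\bigl(\nu_{n,j}+O_n(1),\;-\nu_{n,i}+O_n(1)\bigr).
$$
This equals $(-1)^n$ if $(i,j)=(1,2)$, and zero otherwise.

Finally, $z_m=(-1)^nZ(T,T')$, where $T$ is the one of $T_m,T_{m+1}$ whose index has the parity of $n$, and $T'$ is the other. The six simplices in \eqref{eq:Z} have, in order,
$$
(i,j)=(2,0),\ (0,2),\ (0,1),\ (1,0),\ (1,2),\ (2,1).
$$
Only $[c|b']$ contributes, and so $e_n(z_m)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
Partition the positive integers into consecutive intervals whose lengths tend to infinity. Label the intervals by natural numbers so that every label occurs infinitely often. For $t\in\ell^\infty$, let $\lambda_0=0$, and let $\lambda_n=t_i$ if $n$ lies in an interval labelled $i$. Put $\Xi(t)=[\delta e_\lambda]$. By Proposition~\ref{prop:tame}, $\Xi$ is linear and bounded.

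Since $|e_n(z_m)|\le18$ for all $n$ and $m$, Lemma~\ref{lem:evaluate} gives
$$
e_\lambda(z_m)=\sum_{n\le m}\lambda_n+O(\|t\|_\infty).
$$
Any bounded cocycle on $\langle g,h\rangle$ cohomologous to $\delta e_\lambda$ has the form $\delta\eta$ with $\eta-e_\lambda$ bounded. As $z_{m-1}=(-1)^mZ(T_m,T_{m-1})$, Lemma~\ref{lem:twist} shows that $|\eta(z_m)-\eta(z_{m-1})|\le18\|\delta\eta\|_\infty$. Summing over an interval of length $k$ with label $i$, we obtain
$$
k|t_i|\le18k\|\delta\eta\|_\infty+12\|\eta-e_\lambda\|_\infty+O(\|t\|_\infty).
$$
Divide by $k$ and let $k\to\infty$. This gives $\|\delta\eta\|_\infty\ge|t_i|/18$ for every $i$.
\end{proof}

\section{The sphere, the torus and the projective plane}\label{sec:models}

Let $\Sigma$ be one of these three surfaces, with a smooth positive density $\omega$ of mass one. We attach to it groups $\cD\le\cG$ and a graph $X$.
\begin{itemize}[leftmargin=2em]
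\item For $S^2$, let $\cD=\Diff_0(S^2,\omega)$ and $\cG=\Homeo_0(S^2,\mu)$. Let $X$ be the $\frac14$-balanced curve graph of \cite{JW}. Its vertices are simple closed curves both of whose sides have area at least $\frac14$.
\item For $T^2$, let $\cD=\Diff_0(T^2)$ and $\cG=\Homeo_0(T^2)$. Let $X$ be the fine curve graph of \cite{BHW}. Its vertices are smooth essential simple closed curves.
\item For $\RP$, let $\cD=\cG=\Homeo_0(\RP)$. Let $X$ be the fine nonseparating curve graph of \cite{Boke2}. Its vertices are one-sided simple closed curves.
\end{itemize}
In the last two graphs, curves meeting at most once are adjacent. In the first two cases, the only property of the edges that we need is that disjoint vertices are adjacent. In each case $\cD$ is $C^0$-dense in $\cG$; see \cite{Sikorav,Munkres}.

\begin{theorem}[\cite{JW,BHW,Boke2}]\label{thm:graphs}
In each case $X$ is connected and hyperbolic, $\cD$ acts on it by isometries, and $\Q_X(\cD)$ is infinite dimensional.
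\end{theorem}

The quasimorphisms of \cite[Theorem~1.2]{JW}, \cite[Theorem~1.2]{BHW} and \cite[Theorem~1.1]{Boke2} are obtained by applying the construction of \cite{BF} to $X$. They lie in $\Q_X(\cD)$, because each counting function of \cite{BF} takes a value between $0$ and $d(x,y)$ at a pair $(x,y)$.

Fix a smooth vertex $o$, bisecting the area if $\Sigma=S^2$. Fix a thin open tubular neighborhood $N$ of $o$ and a point $p\notin\overline N$. For $S^2$ and $T^2$, we take $N$ disjoint from some other vertex $o'$.

\emph{Extension to homeomorphisms.}
\begin{lemma}\label{lem:extend}
Let $B$ be tame for the action of $\cD$. Its class extends to an exact bounded class on $\cG$, depending linearly on $B$. The extension has a primitive which depends, up to a bounded error, only on the restrictions of its arguments to $\Sigma\setminus D_0$, when these arguments preserve a given disc $D_0$ disjoint from $N$.
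\end{lemma}

\begin{proof}
For $\RP$, the associated cochain itself has these properties. In the other cases, choose for each $g\in\cG$ a vertex $j(g)\subset g(N)$, with $j(f)=fo$ for $f\in\cD$. Such a vertex exists by density. Any two vertices contained in $g(N)$ are at distance at most two, since both miss $fo'$ when $f\in\cD$ is close enough to $g$.

Given $g,g_1,\dots,g_k\in\cG$, take $f\in\cD$ so close to $g$ that $f(j(g_i))\subset gg_i(N)$ for all $i$. Then $d(fj(g_i),j(gg_i))\le2$. By (T1) and (T2), the cochain $B(o,j(g))$, respectively $B(o,j(g),j(gh))$, has bounded coboundary on $\cG$. It extends the associated cochain. The last assertion follows from (T2), since up to distance two $j(g)$ depends only on $g(N)$.
\end{proof}

\emph{Restriction to smooth density-preserving maps.}
Put $H=\Diff_{c,0}(\Sigma\setminus\{p\},\omega)\le\cD$.

\begin{lemma}\label{lem:restrict}
If $\varphi\in\Q_X(\cD)$ restricts to a homomorphism on $H$, then $\varphi=0$.
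\end{lemma}

\begin{proof}
We first show that $H$ is generated by elements fixing a vertex. An isotopy in $H$ is generated by closed twisted one-forms with compact support. By duality, their classes lie in $H_1(\Sigma\setminus\{p\};\R)$. This space is spanned by two-sided simple closed curves, each of which misses a vertex. After composing with shears supported in thin annuli about these curves, the isotopy is generated by compactly supported twisted Hamiltonians.

Banyaga's fragmentation argument \cite{Banyaga} now applies. One subdivides time and multiplies the Hamiltonian by the partial sums of a fine partition of unity. This writes the time-one map as a product of elements of $H$ supported in small discs. Each such disc misses a vertex. Since $\varphi$ vanishes on elements fixing a vertex, we conclude that $\varphi|_H=0$.

Next we show that every $fo$, $f\in\cD$, is uniformly close to the orbit $Ho$. Changing $fo$ by a uniformly bounded distance, we may assume that $f$ is smooth and $p\notin fo$. For $S^2$ and $T^2$, perturb $fo$ inside $f(N)$. For $\RP$, cover the surface by finitely many discs, each missing a vertex. By \cite{EK}, every homeomorphism near the identity is a product of a fixed number of homeomorphisms supported in these discs. So $|\cdot|$ is bounded near the identity, and we may replace $f$ by a smooth approximation.

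The curves $o$ and $fo$ are isotopic in $\Sigma\setminus\{p\}$, which is a plane, a punctured torus or an open M\"obius band. Let $g$ be the endpoint of a compactly supported smooth isotopy of $\Sigma\setminus\{p\}$ with $go=fo$. The twisted form $g^*\omega-\omega$ has integral zero on each component of $\Sigma\setminus o$. For the sphere, this is because $fo$ bisects the area.

This form has a primitive which is compactly supported in $\Sigma\setminus\{p\}$ and vanishes at the points of $o$. To get it, integrate along the fibres of $N$ and cut off; the remainder is supported away from $o$ and $p$, and has integral zero on each component. Moser's flow for this primitive fixes $o$, and its time-one map $k$ satisfies $(gk)^*\omega=\omega$. By Moser's argument with parameters, $gk\in H$. Also $gko=fo$.

Thus every $f\in\cD$ is a product $hf'$ with $h\in H$ and $|f'|$ uniformly bounded. So $\varphi$ is bounded on $\cD$, and hence zero.
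\end{proof}

\begin{proposition}\label{prop:models}
For every $R\ge1$ there are a closed disc $D_0\subset\Sigma$, a finitely generated group $K\le\Diff_{c,0}(\Sigma\setminus D_0,\omega)$, and subspaces $V_q\subset\rEH^q(\cG)$ of dimension $R$, for $q=2,3$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item Restriction $V_q\to\rHb^q(K)$ is injective.
\item Let $L$ be the group of elements of $\cG$ supported in $D_0$. Then $\xi|_{K\times L}=\pr_K^*(\xi|_K)$ for every $\xi\in V_q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an $R$-dimensional subspace of $\Q_X(\cD)$. By Lemma~\ref{lem:restrict}, none of its nonzero elements is a homomorphism on $H$. Since the subspace is finite dimensional, the same is true on some finitely generated subgroup of $H$. These quasimorphisms give tame functions of two variables. Let $V_2$ consist of the extensions of their classes.

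Take independent $\varphi_1,\varphi_2\in\Q_X(\cD)$. By Lemma~\ref{lem:restrict}, there is $h\in H$ with $\varphi_1(h)\ne0$, and $h$ is then loxodromic. Some nonzero combination $\varphi$ of $\varphi_1$ and $\varphi_2$ vanishes at $h$. By the same lemma, there is $g\in H$ with $\varphi(g)\ne0$. The classes $\Xi(t)$ of Theorem~\ref{thm:hyperbolic} come from tame functions. Let $V_3$ consist of their extensions, with $t$ ranging over an $R$-dimensional subspace of $\ell^\infty$.

Let $K$ be generated by $g$, $h$ and the subgroup chosen above. Let $D_0$ be a small disc about $p$, disjoint from $N$ and from the supports of isotopies defining the generators of $K$. Then (i) holds by construction, and (ii) follows from the last assertion of Lemma~\ref{lem:extend}.
\end{proof}

\section{A class detected in every disc}\label{sec:disc}

Classes with the following property are used, surface by surface, in \cite{B1,B2,B3}. We include a uniform proof. Its first step follows \cite[Section~3]{B2}, and the polynomial in its last step is the device of Ishida \cite{Ishida}; see also \cite{Kimura,B3}.

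\begin{proposition}\label{prop:disc}
Let $S$ be closed. There is a class $A\in H_b^2(\Homeo_0(S,\mu))$ such that every open disc $D\subset S$ admits a homomorphism $\rho:F_2\to\Diff_{c,0}(D,\omega)$ with $\|\rho^*A\|>0$.
\end{proposition}

We use the following result of Bestvina--Bromberg--Fujiwara \cite[Theorem~4.2]{BBF}. On an oriented surface of finite type, a power of any mapping class is a commuting product of \emph{components}, each a pseudo-Anosov map of a subsurface or a power of a Dehn twist. A component is \emph{chiral} if none of its nonzero powers is conjugate to its inverse. Chiral components are equivalent if they have conjugate nonzero powers. An equivalence class $h_1,\dots,h_k$, with all $h_i^{m_i}$ conjugate, is \emph{essential} if $\sum1/m_i\ne0$. The theorem states that the mapping class has positive stable commutator length if and only if some such class is essential.

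\begin{proof}
\emph{A quasimorphism.}
Fix five points $z=(z_1,\dots,z_5)$ and a closed disc $E$ which contains $z_1,z_2,z_3$ in its interior and misses the others. Let $M$ be the group of components of the stabilizer of $\{z_1,\dots,z_5\}$ in $\Homeo_0(S)$. Identify $F_2$ with $\langle\sigma_1^2,\sigma_2^2\rangle\le B_3(E)$, and let $\iota:F_2\to M$ be extension by the identity.

The mapping class group of the marked disc, with reflections allowed and the boundary twist killed, is $\PGL_2(\Z)$. It contains $F_2$ with finite index. By \cite{EF}, it has a homogeneous quasimorphism $\psi_0$ which is not a homomorphism. Restriction to a subgroup of finite index is injective in bounded cohomology, so $\psi_0(w)\ne0$ for some $w\in[F_2,F_2]$. Consequently, $w^i$ and $w^j$ are conjugate in $\PGL_2(\Z)$ only if $i=j$. Since parabolic elements of $\PGL_2(\Z)$ are conjugate to their inverses, $w$ is pseudo-Anosov on $E$.

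Let $\widetilde S$ be $S$ if it is orientable, and its orientation cover otherwise, with the lifted marked points. Orientation-preserving lifts define a homomorphism from $M$ to the mapping class group of $\widetilde S$. The image $\widetilde w$ of $\iota(w)$ has one pseudo-Anosov component on each lift of $E$, and its other components are Dehn twists.

A conjugacy between the $i$th power of one pseudo-Anosov component and the $j$th power of another, or of the same one, matches their supports. It therefore conjugates $w^i$ to $w^j$ in $\PGL_2(\Z)$, and so $i=j$. Hence these components are chiral and their classes are essential. By the theorem above and Bavard duality \cite{Bavard}, some homogeneous quasimorphism is nonzero on $\widetilde w$. Its pullback $\psi$ to $M$ satisfies $\psi(\iota(w))\ne0$.

\emph{The transfer.}
For each ordered configuration $x$ of five points, choose $h_x\in\Homeo_0(S)$ with $h_x(z)=x$, in a Borel manner. Then $\gamma(f,x)=[h_{fx}^{-1}fh_x]\in M$ is measurable in $x$, and $\gamma(fg,x)=\gamma(f,gx)\gamma(g,x)$. Since $\mu^5$ is invariant,
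\begin{equation}\label{eq:transfer}
(f,g)\longmapsto\int\delta\psi\bigl(\gamma(f,gx),\gamma(g,x)\bigr)\,d\mu^5(x)
\end{equation}
is a bounded cocycle on $\Homeo_0(S,\mu)$. Let $A$ be its class.

\emph{Detection.}
Fix disjoint closed discs $E_i\subset\Int E$ about $z_i$, for $i=1,2,3$. Represent $\sigma_1^2$ and $\sigma_2^2$ by diffeomorphisms supported in $\Int E\setminus\bigcup E_i$. Let $t_1,t_2,t_3>0$ have sum less than $\mu(D)$, and let $\eps>0$. Choose $h_0\in\Diff_0(S)$ such that $h_0(E)\subset D$, the disc $U_i=h_0(E_i)$ has area $t_i$, and $h_0(E)\setminus\bigcup U_i$ has area less than $\eps$. Put $U_0=S\setminus h_0(E)$ and $t_0=\mu(U_0)$.

Conjugate the two diffeomorphisms by $h_0$, and make them preserve $\omega$ by Moser's argument in $h_0(\Int E\setminus\bigcup E_i)$. They lie in $\Diff_{c,0}(D,\omega)$, since the compactly supported area-preserving diffeomorphisms of a disc form a connected group. This defines $\rho$.

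Let $\Omega$ be the set of configurations in $U_0\cup\dots\cup U_3$. Each $x\in\Omega$ is fixed by $\rho(F_2)$, so $v\mapsto\gamma(\rho(v),x)$ is a homomorphism $F_2\to M$. Its conjugacy class depends only on which $U_i$ contains each point of $x$, and not on the areas or on $h_0$. It is conjugate to $\iota$ if each of $U_1,U_2,U_3$ contains exactly one point. Hence
$$
\Phi(v)=\int_\Omega\psi\bigl(\gamma(\rho(v),x)\bigr)\,d\mu^5(x)
$$
is a homogeneous quasimorphism on $F_2$. Moreover, $\Phi(w)=\mathcal P(t_0,t_1,t_2,t_3)$ for a fixed homogeneous polynomial $\mathcal P$, in which $t_0^2t_1t_2t_3$ has coefficient $60\,\psi(\iota(w))\ne0$. We can therefore fix $t_1,t_2,t_3$ so that $\mathcal P(1-t_1-t_2-t_3,t_1,t_2,t_3)\ne0$.

By \eqref{eq:defect}, $\|[\delta\Phi]\|$ stays bounded away from zero as $\eps\to0$. The complement of $\Omega$ has measure at most $5\eps$, so \eqref{eq:transfer} gives $\|\rho^*A-[\delta\Phi]\|\le5\eps D(\psi)$. Thus $\|\rho^*A\|>0$ for small $\eps$.
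\end{proof}

\section{Proofs of Theorems~\ref{thm:measure} and~\ref{thm:full}}\label{sec:proofs}

\emph{Reduction to closed surfaces.}
Collapse each boundary circle of $S$ to a point. Using area coordinates on collars, we obtain a closed smooth surface of the same genus, with a smooth positive density and a finite set $Z$ of collapsed points. Homeomorphisms descend to it continuously, and measure-preserving ones remain so.

We may therefore assume that $S$ is closed, fix a finite set $Z\subset S$, and put
$$
H_Z=\Diff_{c,0}(S\setminus Z,\omega).
$$
It suffices to prove that the restriction maps
$$
\rEH^d(\Homeo_0(S,\mu))\to\rEH^d(H_Z),\qquad\rEH^d(\Homeo_0(S))\to\rEH^d(H_Z)
$$
have infinite-dimensional image in the stated degrees. Indeed, after pulling back to the original surface, these maps factor through every intermediate group $\Gamma$, and $\rEH^d(\Gamma)$ is a Banach space.

\emph{Reduction to genus one.}
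Suppose that $g\ge1$. Choose disjoint compact subsurfaces $Y_1,\dots,Y_g\subset S\setminus Z$. They are one-holed tori if $S$ is orientable, and M\"obius bands otherwise. Let $\Sigma_i$ be $Y_i$ with a disc attached.

\begin{lemma}\label{lem:cover}
There are homomorphisms $\pi_i:\Homeo_0(S)\to\Homeo_0(\Sigma_i)$ such that $\pi_i(f)=f$ on $Y_i$ whenever $f$ is the endpoint of an isotopy from the identity which fixes $\partial Y_i$ pointwise.
\end{lemma}

\begin{proof}
If $g=1$, then $\Sigma_1=S$ and we take the identity. Let $g\ge2$, and consider the cover $S_i\to S$ associated with $\pi_1(Y_i)$. The subsurface $Y_i$ lifts homeomorphically, and the complement of this lift is an open annulus. We identify $\Sigma_i$ with the one-point compactification of $S_i$. An isotopy from the identity to $f$ lifts to an isotopy of $S_i$ starting at the identity, and this extends to $\Sigma_i$. Let $\pi_i(f)$ be its endpoint.

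This endpoint does not depend on the isotopy. Indeed, the trace of a loop of homeomorphisms at a point of $Y_i$ is central in $\pi_1(S)$. The centre is trivial unless $S$ is the Klein bottle, in which case it is generated by $\partial Y_i$. So the trace lies in $\pi_1(Y_i)$, and the lifted loop ends at a deck transformation with a fixed point, that is, at the identity. The remaining assertions follow from uniqueness of lifts.
\end{proof}

Fix $R\ge1$, and take $D_0,K,V_2,V_3$ from Proposition~\ref{prop:models} for $\Sigma=T^2$ or $\RP$, according to the orientability of $S$. By Moser's theorem, there is a diffeomorphism $\Sigma\setminus\Int D_0\to Y_i$ which scales the density by a constant. Extend it to a homeomorphism $\Sigma\to\Sigma_i$, and use this to identify the two surfaces. We obtain a copy $K_i\le\Diff_{c,0}(\Int Y_i,\omega)$ of $K$.

Suppose that $K'\le\Diff_{c,0}(S\setminus Y_i,\omega)$. By Lemma~\ref{lem:cover}, $\pi_i$ maps $K_i\times K'$ into $K\times L$, and the first coordinate of this map is the projection onto $K_i=K$. Proposition~\ref{prop:models}(ii) then gives
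\begin{equation}\label{eq:factor}
(\pi_i^*\xi)|_{K_i\times K'}=\pr_{K_i}^*(\xi|_K)\qquad(\xi\in V_2\text{ or }\xi\in V_3).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Put $k=\lceil d/3\rceil\le g$, and write $d=d_1+\dots+d_k$ with each $d_i\in\{2,3\}$. Fix nonzero classes $\xi_i\in V_{d_i}$ for $i\ge2$, and consider the linear map
$$
V_{d_1}\to\rEH^d(\Homeo_0(S)),\qquad
\xi_1\longmapsto\pi_1^*\xi_1\smile\dots\smile\pi_k^*\xi_k.
$$
By \eqref{eq:factor}, the restriction of this product to $K_1\times\dots\times K_k\le H_Z$ is $\xi_1|_K\times\dots\times\xi_k|_K$. If $\xi_1\ne0$, it is nonzero by Proposition~\ref{prop:models}(i) and Lemma~\ref{lem:pairing}. So the image of restriction to $H_Z$ has dimension at least $R$. Since $R$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Write $d=2m+q$ with $m\ge0$ and $q\in\{2,3\}$, and fix $R\ge1$.

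If $g\ge1$, let $Y=Y_1$ and $K_0=K_1$, and let $V$ be the restriction of $\pi_1^*V_q$ to $\Homeo_0(S,\mu)$. If $S=S^2$, apply Proposition~\ref{prop:models} to $S$ itself. After conjugating by an element of $\cD$, we may assume that $Z\subset\Int D_0$. Put $Y=S\setminus\Int D_0$, $K_0=K$ and $V=V_q$. In both cases $V\subset\rEH^q(\Homeo_0(S,\mu))$ has dimension $R$, and restriction to $K_0$ is injective on $V$.

Choose disjoint open discs $D_1,\dots,D_m$ in $S\setminus(Y\cup Z)$. Let $A$ and $\rho_j:F_2\to\Diff_{c,0}(D_j,\omega)$ be given by Proposition~\ref{prop:disc}. The supports are disjoint, so the inclusion of $K_0$ and the maps $\rho_j$ combine to a homomorphism
$$
\rho:K_0\times F_2^m\longrightarrow H_Z.
$$
Let $0\ne\xi\in V$, and put $\xi_0=\xi|_{K_0}$. By \eqref{eq:factor}, or by Proposition~\ref{prop:models}(ii) for the sphere, $\rho^*\xi=\pr_0^*\xi_0$. By \eqref{eq:split}, $\rho^*A=\sum_{j=0}^m\pr_j^*A_j$, where $A_0=A|_{K_0}$ and $A_j=\rho_j^*A$ for $j\ge1$. Therefore
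$$
\rho^*(\xi\smile A^m)=\sum_{e_0+\dots+e_m=m}\frac{m!}{e_0!\cdots e_m!}\,
(\xi_0\smile A_0^{e_0})\times A_1^{e_1}\times\dots\times A_m^{e_m}.
$$
By Lemma~\ref{lem:pairing}(i), there are asymptotic cycles $y_0,y_1,\dots,y_m$ of degrees $q,2,\dots,2$ which pair nontrivially with $\xi_0,A_1,\dots,A_m$. By part (ii) of that lemma, only the term with $(e_0,\dots,e_m)=(0,1,\dots,1)$ contributes to the pairing with their product. Thus
$$
\bigl\langle\rho^*(\xi\smile A^m),\,y_0\times\dots\times y_m\bigr\rangle
=m!\,\langle\xi_0,y_0\rangle\prod_{j=1}^m\langle A_j,y_j\rangle\ne0.
$$
The class $\xi\smile A^m$ is exact because $\xi$ is. So $V\smile A^m$ is an $R$-dimensional subspace of $\rEH^d(\Homeo_0(S,\mu))$ on which restriction to $H_Z$ is injective. Since $R$ is arbitrary, the proof is complete.
\end{proof}

The bound $3g$ in Theorem~\ref{thm:full} comes from the number of disjoint subsurfaces of genus one, and we do not claim that it is sharp.

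\begin{question*}
Is $\rHb^d(\Homeo_0(T^2))$ nonzero for some $d\ge4$?
\end{question*}

\begin{thebibliography}{99}

\bibitem{Banyaga} A.~Banyaga, Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique, \emph{Comment. Math. Helv.} 53 (1978), 174--227.

\bibitem{Bavard} C.~Bavard, Longueur stable des commutateurs, \emph{Enseign. Math.} 37 (1991), 109--150.

\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, Stable commutator length on mapping class groups, \emph{Ann. Inst. Fourier} 66 (2016), 871--898.

\bibitem{BF} M.~Bestvina and K.~Fujiwara, Bounded cohomology of subgroups of mapping class groups, \emph{Geom. Topol.} 6 (2002), 69--89.

\bibitem{Boke1} L.~B\"oke, The Klein bottle has stably unbounded homeomorphism group, \emph{Glasgow Math. J.} 67 (2025), 494--499.

\bibitem{Boke2} L.~B\"oke, Non-orientable surfaces have stably unbounded homeomorphism group, preprint, arXiv:2602.10707.

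\bibitem{BHW} J.~Bowden, S.~Hensel and R.~Webb, Quasi-morphisms on surface diffeomorphism groups, \emph{J. Amer. Math. Soc.} 35 (2022), 211--231.

\bibitem{B1} M.~Brandenbursky, Bounded cohomology of transformation groups in all degrees, preprint, arXiv:2610.11327.

\bibitem{B2} M.~Brandenbursky, Exact bounded cohomology of measure-preserving homeomorphism groups of nonorientable hyperbolic manifolds, preprint, arXiv:2610.32475.

\bibitem{B3} M.~Brandenbursky, Quasimorphisms and bounded cohomology of transformation groups of nonorientable surfaces, preprint, arXiv:2611.02847.

\bibitem{B4} M.~Brandenbursky, Bounded classes, entropy and $L^p$-geometry of area-preserving diffeomorphism groups, preprint, arXiv:2612.00317.

\bibitem{BM} M.~Brandenbursky and M.~Marcinkowski, Bounded cohomology of transformation groups, \emph{Math. Ann.} 382 (2022), 1181--1197.

\bibitem{BMe} M.~Brandenbursky and L.~Menashe, Bounded cohomology of measure-preserving homeomorphism groups of non-orientable surfaces, preprint, arXiv:2506.02728.

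\bibitem{BMPR} M.~Bruveris, P.~W. Michor, A.~Parusi\'nski and A.~Rainer, Moser's theorem on manifolds with corners, \emph{Proc. Amer. Math. Soc.} 146 (2018), 4889--4897.

\bibitem{Calegari} D.~Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem{CGHMSS} D.~Cristofaro-Gardiner, V.~Humili\`ere, C.~Y. Mak, S.~Seyfaddini and I.~Smith, Quantitative Heegaard Floer cohomology and the Calabi invariant, \emph{Forum Math. Pi} 10 (2022), e27.

\bibitem{EK} R.~D. Edwards and R.~C. Kirby, Deformations of spaces of imbeddings, \emph{Ann. of Math.} 93 (1971), 63--88.

\bibitem{EF} D.~B.~A. Epstein and K.~Fujiwara, The second bounded cohomology of word-hyperbolic groups, \emph{Topology} 36 (1997), 1275--1289.

\bibitem{Fathi} A.~Fathi, Structure of the group of homeomorphisms preserving a good measure on a compact manifold, \emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 45--93.

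\bibitem{FFPS} F.~Franceschini, R.~Frigerio, M.~B. Pozzetti and A.~Sisto, The zero norm subspace of bounded cohomology of acylindrically hyperbolic groups, \emph{Comment. Math. Helv.} 94 (2019), 89--139.

\bibitem{FPS} R.~Frigerio, M.~B. Pozzetti and A.~Sisto, Extending higher-dimensional quasi-cocycles, \emph{J. Topol.} 8 (2015), 1123--1155.

\bibitem{GG} J.-M. Gambaudo and \'E.~Ghys, Commutators and diffeomorphisms of surfaces, \emph{Ergodic Theory Dynam. Systems} 24 (2004), 1591--1617.

\bibitem{GH} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem{Ishida} T.~Ishida, Quasi-morphisms on the group of area-preserving diffeomorphisms of the 2-disk via braid groups, \emph{Proc. Amer. Math. Soc. Ser. B} 1 (2014), 43--51.

\bibitem{JL} Y.~Jia and Y.~Long, Fine projection complex and subsurface homeomorphisms with positive stable commutator length, preprint, arXiv:2604.12974.

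\bibitem{JW} Y.~Jia and R.~Webb, Balanced curves, quasimorphisms, and the equator conjecture, preprint, arXiv:2511.22698.

\bibitem{Kimura} M.~Kimura, Gambaudo--Ghys construction on bounded cohomology, \emph{J. Math. Soc. Japan} 77 (2025), 135--152.

\bibitem{KK} M.~Kimura and E.~Kuno, Quasimorphisms on nonorientable surface diffeomorphism groups, arXiv:2111.05540.

\bibitem{Loh} C.~L\"oh, A note on bounded-cohomological dimension of discrete groups, \emph{J. Math. Soc. Japan} 69 (2017), 715--734.

\bibitem{Monod} N.~Monod, \emph{Continuous Bounded Cohomology of Locally Compact Groups}, Lecture Notes in Math. 1758, Springer, 2001.

\bibitem{MN} N.~Monod and S.~Nariman, Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups, \emph{Invent. Math.} 232 (2023), 1439--1475.

\bibitem{Munkres} J.~Munkres, Obstructions to the smoothing of piecewise-differentiable homeomorphisms, \emph{Ann. of Math.} 72 (1960), 521--554.

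\bibitem{Nitsche} M.~Nitsche, Higher-degree bounded cohomology of transformation groups, arXiv:2105.08698.

\bibitem{OU} J.~C. Oxtoby and S.~M. Ulam, Measure-preserving homeomorphisms and metrical transitivity, \emph{Ann. of Math.} 42 (1941), 874--920.

\bibitem{Sikorav} J.-C. Sikorav, Approximation of a volume-preserving homeomorphism by a volume-preserving diffeomorphism, preprint, 2007.

\bibitem{Soma} T.~Soma, Bounded cohomology and topologically tame Kleinian groups, \emph{Duke Math. J.} 88 (1997), 357--370.

\bibitem{Thurston} W.~P. Thurston, On the geometry and dynamics of diffeomorphisms of surfaces, \emph{Bull. Amer. Math. Soc.} 19 (1988), 417--431.

\end{thebibliography}
\end{document}
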